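\documentclass[pre]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\setcitestyle{super}
\newcommand{\R}{{\bf R}}
\newcommand{\G}{{\bf G}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{{\cal L}}
\newcommand{\cE}{{\cal E}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\Var}{{\rm Var}}

\begin{document}

\title{Exact memory correction to the contact formation time of a Zimm chain
in good, theta and poor solvents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
The mean time $\tau_{CF}$ for the two ends of a chain to react is usually
written, following Wilemski and Fixman, as the sum of a reaction-controlled time
$\tau_R$ and a diffusion-controlled time. Here we determine $\tau_{CF}$ for
Gaussian chains with preaveraged hydrodynamic interaction without making any
closure approximation. Matching upper and lower bounds give
$\tau_{CF}=\tau_R+A\{L-B\ln[1+L/(1+\tau_R/A)]+O(1)\}$. In this expression $A$ is
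an explicit multiple of the Zimm time, $L$ is three times the logarithm of the
ratio of chain size to reaction radius, and $B\approx0.42$ is given by a single
integral. The remainder is bounded uniformly in the number of residues $N$, the
reaction radius and the intrinsic quenching rate. The coefficient $B$ measures
the memory of the end-to-end motion. It is the same in good, theta and poor
solvents, and for energy-transfer, step and perfectly absorbing sinks. At fixed
reactivity, $\tau_{CF}\propto N^{3\nu}(\ln N-\frac{B}{3\nu}\ln\ln N+O(1))$, where
$\nu$ is the Flory exponent. The closure therefore has the correct leading
amplitude, but its error grows without bound in units of the Zimm time, and the
reaction and diffusion times are not additive. For the full Zimm matrix in a
theta solvent, $A$ is larger by a factor $(4/3)^{3/2}$ than in the customary
diagonal approximation.
\end{abstract}
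\maketitle

\section{Introduction}

Before an unfolded protein can fold, residues that are far apart in sequence have
to meet. Triplet quenching experiments measure this step directly, by attaching a
donor and an acceptor to the ends of a polypeptide.\cite{Bieri,Lapidus,Krieger}
The measured mean time of contact formation is commonly summarized by a power law
in the number of residues, $\tau_{CF}\sim N^{\alpha}$. Its interpretation requires
the solution of a reaction problem for the end-to-end vector, whose motion is
subdiffusive and non-Markovian.

The standard tool is the Wilemski-Fixman (WF) closure,\cite{WF} which assumes that
reacting chains are in local equilibrium and gives $\tau_{CF}\approx\tau_R+\tau_D$.
Kundu and Dua\cite{KD} combined it with an exponential energy-transfer sink and a
mean-field description of solvent quality. For a non-freely-draining (Zimm) chain
they fitted $\alpha=1.31$, $1.77$ and $2.06$ in poor, theta and good solvents in
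the diffusion-controlled limit, and $0.89$, $1.47$ and $1.79$ in the
reaction-controlled limit.

Several theories go beyond the closure. The lowest-order renormalization group of
Friedman and O'Shaughnessy\cite{FO} predicts $\tau_{CF}\sim N^{3/2}\ln N$ for a Zimm
chain in a theta solvent. The work closest to ours is that of Levernier
{\it et al.},\cite{Levernier} who adapted the non-Markovian theory of Gu\'erin,
B\'enichou and Voituriez\cite{Guerin} to this chain. They computed the WF
amplitude of the logarithmic law in the diagonal approximation, and found that the
closure overestimates simulated times by up to a factor of two. Their own theory,
which takes the reactive conformations to be Gaussian, was reported to give the
same law with a different prefactor. Neither approach controls its error.
Variational principles do,\cite{Doi,PW} and they show that the WF time is an upper
bound, but they are sharp only if suitable trial functions can be found. The Zimm
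chain is a delicate case because its ends move as $t^{1/3}$ in three dimensions,
which is exactly marginal for returns to a point. For Gaussian processes at this
margin, mathematical work has addressed the limit law of occupation
times\cite{KK} and the question whether points are hit.\cite{HLX}

In this work we construct trial functions for which the upper and lower bounds
agree up to a bounded multiple of the Zimm time. The result is
\begin{equation}\label{main}
\tau_{CF}=\tau_R+A\left[L-B\ln\left(1+\frac{L}{1+\tau_R/A}\right)+O(1)\right],
\end{equation}
where $A$ is proportional to the Zimm time, $L$ is logarithmic in the chain size,
and
\begin{equation}\label{B}
B=\int_0^\infty\frac{dx}{x}\Big\{[1-\rho(x)^2]^{-3/2}-1\Big\}\approx0.42,
\qquad
\rho(x)=\frac{1+x^{2/3}-(1+x)^{2/3}}{2x^{1/3}} .
\end{equation}
The terms $\tau_R+AL$ are those of the closure. The term proportional to $B$ is the
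leading effect of memory. To our knowledge neither its form nor its coefficient has
been obtained before.

Section II defines the chains and the sinks. Section III derives Eq.~(\ref{main}),
Section IV discusses its consequences, and Section V concludes. The appendices
contain the short-time analysis of the chains and the Gaussian averages used in
the derivation.

\section{Theoretical model}

The end-to-end vector of a Gaussian chain with linear dynamics is a finite sum
$\R=\sum_p{\bf x}_p$ of independent three-dimensional Ornstein-Uhlenbeck modes.
Each Cartesian component of ${\bf x}_p$ has variance $\sigma_p^2$ and relaxes at
rate $\lambda_p$. We denote the whole configuration by $x$, and define
\begin{equation}
\sigma^2=\sum_p\sigma_p^2,\qquad
\phi(t)=\sigma^{-2}\sum_p\sigma_p^2e^{-\lambda_pt},\qquad
\psi(t)=\sigma^2[1-\phi(t)] .
\end{equation}
The mean square displacement of one component of $\R$ is $2\psi(t)$. Variances and
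covariances of vectors always refer to one component.

Two chains are considered. In both, $b$ is the residue size, $\eta$ the solvent
viscosity and $\tau_0=\eta b^3/k_BT$.

{\it Chain I} is the normal-mode Zimm chain of Kundu and Dua,\cite{KD} with Flory
exponent $\nu=1/3$, $1/2$ or $3/5$. It has $\sigma^2=N^{2\nu}b^2/3$,
$\sigma_p^2\propto p^{-1-2\nu}$ and $\lambda_p=p^{3\nu}/\tau_1$, where $\tau_1$ is a
fixed multiple of $\tau_0N^{3\nu}$. The index $p$ runs over the odd integers up to a
cutoff $N_c\ge N$, and all estimates are uniform in $N_c$.

{\it Chain II} is the bead-spring chain in a theta solvent with the full
preaveraged mobility matrix $H_{|n-m|}$.\cite{Zimm,DE} Here
$H_j=(6\pi^3j)^{-1/2}/\eta b$ for $j\ge1$, and $\sigma^2=Nb^2/3$. The bead mobility
$H_0$ is a fixed multiple of $H_1$ with $H_0\ge2H_1-H_2$. This allows any Stokes
radius up to $b/2$.

At intermediate times both chains obey $2\psi(t)\simeq Dt^{2/3}$. Given a reaction
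radius $\ell$, specified below, we set
\begin{equation}\label{AL}
A=(\sigma^2/D)^{3/2},\qquad t_\ell=(\ell^2/D)^{3/2},\qquad
L=\ln(A/t_\ell)=3\ln(\sigma/\ell).
\end{equation}
The derivation uses only the following properties, for some constants $K\ge1$ and
$0<\delta\le1/3$:
\begin{equation}\label{cond}
\lambda_p\ge\frac1{KA},\qquad 2\psi(t)\le KDt^{2/3}\ \ (t>0),\qquad
\left|\frac{2\psi(t)}{Dt^{2/3}}-1\right|\le
K\left[\Big(\frac{t_\ell}{t}\Big)^{\delta}+\Big(\frac tA\Big)^{\delta}\right]
\ \ (t_\ell\le t\le A).
\end{equation}
Appendix A verifies them whenever $\ell$ exceeds a fixed fraction of $b$, with
\begin{equation}\label{amp}
A_{\rm I}=\left[\frac{2\nu Z_\nu}{\Gamma(1/3)}\right]^{3/2}\tau_1,\quad
Z_\nu=\sum_{p\ {\rm odd}}p^{-1-2\nu},\qquad
A_{\rm II}=\frac{\pi}{\sqrt3}\left[\frac{\pi}{6\Gamma(1/3)}\right]^{3/2}\tau_0N^{3/2}.
\end{equation}

The chain starts in equilibrium and reacts at a bounded rate $k(\R)\ge0$. Thus
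\begin{equation}\label{def}
\tau_{CF}=\int_0^\infty dt\,\Big\langle\exp\Big[-\int_0^tk(\R(s))\,ds\Big]\Big\rangle,
\qquad \tau_R=\av{k}^{-1}.
\end{equation}
The average is over trajectories of the whole chain. We do not replace them by a
time-local diffusion equation for $\R$ alone.

In units with $\ell=t_\ell=1$, two classes of sinks are allowed:
\begin{align}
\text{weak:}\quad&0<\bar k\equiv\textstyle\int k\,d^3R\le K,&&
k\le K\bar k\,e^{-|\R|/K}\ \text{ everywhere};\label{weak}\\
\text{strong:}\quad&\textstyle\int\min(k,1)\,d^3R\ge1/K,&&
k\le Ke^{-|\R|/K}\ \text{ for }|\R|>1 .\label{strong}
\end{align}
A strong sink may be arbitrarily large inside the unit ball. For a step sink of
radius $a$ we take $\ell=a$. It is weak or strong according to its height, and the
absorbing sphere is its limit of infinite height. For the energy-transfer sink
$k=k_0e^{-2|\R|/a}$, we take $\ell$ to be the smallest length $\ell\ge2a$ with
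$k_0e^{-2\ell/a}t_\ell\le1$. If $\ell=2a$ this sink is weak. If $\ell>2a$ it equals
$e^{-2(\ell/a)(|\R|-1)}$ in reduced units, and is strong. The same holds if it is
switched off for $|\R|<a$, as in the integrals of Kundu and Dua. One value of $K$
therefore covers every $k_0$.

\section{The mean time of contact formation}

We prove the following statement. {\it Suppose that the chain satisfies
Eq.~(\ref{cond}) and that the sink is weak or strong. Then Eq.~(\ref{main}) holds
for all $L\ge L_0$, where $L_0$ and the bound on the $O(1)$ term depend only on $K$
and $\delta$.}

In this section and Appendix B we put $\ell=t_\ell=1$, so that $D=1$ and
$A=\sigma^3=e^L$. The positive constants $C$ and $c$, and those implied by
$O(\cdot)$, depend only on $K$ and $\delta$. The equilibrium density of $\R$ at the
origin is ${\cal P}_0=(2\pi)^{-3/2}/A$. For a weak sink,
$\av k={\cal P}_0\bar k\,[1+O(A^{-2/3})]$, and hence $\tau_R\ge cA$.

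\subsection{Variational bounds and trial functions}

Let $\cL=\sum_p\lambda_p({\bf x}_p\cdot\partial_p-\sigma_p^2\partial_p^2)$, so that
$e^{-t\cL}$ is the evolution operator. Write
$\nabla f\cdot\nabla g=\sum_p\lambda_p\sigma_p^2\,\partial_pf\cdot\partial_pg$ and
$\cE(f)=\av{|\nabla f|^2}=\av{f\cL f}$. The Feynman-Kac formula gives
$\tau_{CF}=\av{(\cL+k)^{-1}1}$, and therefore
\begin{equation}\label{lower}
\tau_{CF}=\sup_f\frac{\av f^2}{Q(f)},\qquad Q(f)=\cE(f)+\av{kf^2}.
\end{equation}
Conversely, let $w$ have $\av w=1$ and vanish where $k$ does. Then
\begin{equation}\label{upper}
\tau_{CF}\le\av{w^2/k}+\int_0^\infty dt\,\big[\av{we^{-t\cL}w}-1\big].
\end{equation}
To see this, write $\av f=\av{wf}+\av{(1-w)f}$. The two terms are at most
$\av{w^2/k}^{1/2}\av{kf^2}^{1/2}$ and $\av{(w-1)\cL^{-1}(w-1)}^{1/2}\cE(f)^{1/2}$.
One more use of the Cauchy-Schwarz inequality gives Eq.~(\ref{upper}). Principles
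of this kind are classical,\cite{Doi,PW} and $w=k/\av k$ gives the WF time
$\tau_R+\tau_D$.

Both of our trial functions are built from the propensity of a configuration to
form a loop a time $s$ later. Let $q_s(x)$ be the density of $\R(s)$ at the origin,
given the initial configuration $x$, divided by ${\cal P}_0$. It satisfies
$\av{q_s}=1$ and $\cL q_s=-\partial_sq_s$. Explicitly,
\begin{equation}\label{xi}
\xi_s\equiv\frac{s\,q_s}{A}=\frac{s}{\psi(2s)^{3/2}}\,e^{-|\G_s|^2/2},\qquad
\G_s=\frac{\sum_pe^{-\lambda_ps}{\bf x}_p}{\psi(2s)^{1/2}} .
\end{equation}
For a parameter $y\ge1$ we define
\begin{equation}\label{h}
\epsilon(s)=\frac1{y+\ln s},\qquad Y=y+L,\qquad
h=\int_1^A\epsilon(s)\,\xi_s\,\frac{ds}{s}.
\end{equation}
For a given $t\in[1,A]$, the contributions of $s<t$ and $s>t$ to $h$ are called
$h_<$ and $h_>$.

Two conditioned ensembles are needed.
\begin{itemize}
\item $\av{\cdot}_t$ is the average over $x(0)$ given $\R(t)=0$. For $t>0$ it equals
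$\av{q_t\,\cdot}$. The case $t=0$ is the ensemble of closed loops. It is the law of
${\bf x}_p^\perp={\bf x}_p-(\sigma_p^2/\sigma^2)\R$, which is independent of $\R$.
\item $\av{\cdot}_{0t}$ is the average given $\R(0)=\R(t)=0$. A tilde marks a
function evaluated at time $t$ instead of time $0$.
\end{itemize}
Errors are measured by
\begin{equation}
\omega(t)=t^{-\delta/2}+(t/A)^{\delta/2},\qquad
\Delta(t)=\epsilon(t)^{3/2}+\epsilon(t)\omega(t)+1/Y ,
\end{equation}
which satisfy
\begin{equation}\label{sum}
\int_1^A[\Delta(t)+\omega(t)]\frac{dt}t\le C,\qquad \Delta(1)\le C/y,\qquad
\Delta(A)\le C/Y .
\end{equation}
Appendix B proves the following estimates for $1\le t\le A$, uniformly in $y$. The
means are
\begin{equation}\label{E1}
\av h_t=\ln[Y\epsilon(t)]+O(\Delta(t)),\qquad
\av h_0=\ln(Y/y)+O(1/y),\qquad \av h\le C/Y .
\end{equation}
Three second moments share the same leading term:
\begin{equation}\label{E2}
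\Var_t(h_>),\quad \frac{\Cov_0(h,\xi_t)}{\av{\xi_t}_0},\quad \Cov_{0t}(h,\tilde h)
\quad=\ B\epsilon(t)+O(\Delta(t)).
\end{equation}
For all real $\theta$,
\begin{equation}\label{E3}
\av{e^{\theta(h_>-\av{h_>}_t)}}_t\le e^{C\theta^2\epsilon(t)},\qquad
\av{e^{\theta(h-\av h_0)}}_0\le e^{C\theta^2/y},\qquad
\av{h_<^4}_t^{1/4}\le C\epsilon(t).
\end{equation}
Finally, opening a loop changes $h$ only slightly:
\begin{equation}\label{E4}
|h(x)-h(x^\perp)|\le Cy^{-1}\ln(2+|\R|).
\end{equation}

\subsection{Upper bound for a weak sink}

Take $y=1+\tau_R/A$ and
\begin{equation}\label{w}
w=\frac{k(\R)}{\av k}\,z,\qquad z=1-h(x^\perp)+\av h_0 .
\end{equation}
Compared with the WF choice, this gives less weight to loops that are likely to
close again. Since $z$ is independent of $\R$, we have $\av w=1$. By
Eq.~(\ref{E3}), $\av{z^2}\le1+C/y$, so
\begin{equation}\label{wk}
\av{w^2/k}=\tau_R\av{z^2}\le\tau_R+CA .
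\end{equation}

For $1\le t\le A$, we condition on $\R(0)={\bf r}$ and $\R(t)={\bf r}'$. With
$\Sigma(t)=\sigma^2[1-\phi(t)^2]$, their joint density is
\begin{equation}
{\cal P}_0^2\,\frac{A}{\Sigma(t)^{3/2}}
\exp\left[-\frac{|{\bf r}|^2}{2\sigma^2}
-\frac{|{\bf r}'-\phi(t){\bf r}|^2}{2\Sigma(t)}\right].
\end{equation}
Here $\Sigma(t)^{-3/2}=t^{-1}[1+O(\omega(t))]$, and the exponential is
$1+O(t^{-2/3}(|{\bf r}|+|{\bf r}'|)^2)$. Appendix B shows that the conditional mean
of $z\tilde z$ is
\begin{equation}\label{E5}
\av{z\tilde z\,|\,{\bf r},{\bf r}'}=\av{z\tilde z}_{0t}
+O\big(t^{-1/3}(1+|{\bf r}|+|{\bf r}'|)^2\big).
\end{equation}
In the ensemble $\av{\cdot}_{0t}$, the law of $x(0)$ is the loop ensemble reweighted
by $\xi_t$. By time reversal, $x(t)$ has the same law. Equation~(\ref{E2}) then
gives $\av z_{0t}=\av{\tilde z}_{0t}=1-B\epsilon(t)+O(\Delta)$, and
\begin{equation}
\av{z\tilde z}_{0t}=\av z_{0t}^2+\Cov_{0t}(h,\tilde h)=1-B\epsilon(t)+O(\Delta).
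\end{equation}
All moments of $k/\bar k$ are bounded, so integration against
$k({\bf r})k({\bf r}')/\av k^2$ yields
\begin{equation}\label{wcorr}
\av{we^{-t\cL}w}=\frac At\big[1-B\epsilon(t)+O(\Delta(t)+\omega(t))\big].
\end{equation}

The remaining times contribute $O(A)$ to Eq.~(\ref{upper}). For $t<1$ the integrand
is at most $\av{w^2}=\av{k^2}\av{z^2}/\av k^2\le CA$. For $t>A$ it is at most
$Ce^{-(t-A)/KA}$, by Eq.~(\ref{wcorr}) at $t=A$ and the bound on $\lambda_p$. Using
Eqs.~(\ref{sum}) and (\ref{wk}), and $\int_1^A\epsilon\,dt/t=\ln(Y/y)$, we obtain
\begin{equation}\label{UB}
\tau_{CF}\le\tau_R+A\,[L-B\ln(Y/y)+C].
\end{equation}
The same calculation with $z=1$, for which the integrand is also nonnegative, gives
the WF value
\begin{equation}\label{tauD}
\tau_D=A\,[L+O(1)].
\end{equation}

\subsection{Lower bound for a weak sink}

We keep the same $y$ and take $f=e^{-h}$ in Eq.~(\ref{lower}). This is a
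configuration-space version of the logarithmic cutoff familiar from two-dimensional
electrostatics. Since $\cL q_s=-\partial_sq_s$ and $\epsilon'(s)=-\epsilon(s)^2/s$,
integration by parts gives
\begin{equation}
A\,\cL h=\frac{q_1}y-\frac{q_A}Y-\int_1^A\epsilon(t)^2q_t\frac{dt}t .
\end{equation}
Now $\cE(f)=\av{e^{-2h}|\nabla h|^2}=-\frac12\av{e^{-2h}\cL h}$. With
$M(t)=\av{e^{-2h}}_t$, we have the exact identity
\begin{equation}\label{energy}
\cE(f)=\frac1{2A}\left[\frac{M(A)}Y-\frac{M(1)}y
+\int_1^A\epsilon(t)^2M(t)\frac{dt}t\right].
\end{equation}

To bound $M(t)$, put $U=h_>-\av{h_>}_t$ and $\epsilon=\epsilon(t)$. By
Eq.~(\ref{E3}), the moments of $U$ are those of a sub-Gaussian variable of width
$O(\epsilon^{1/2})$. Taylor expansion therefore gives
\begin{equation}
\av{e^{-2U}}_t\le1+2\Var_t(h_>)+C\epsilon^{3/2},\qquad
\av{(e^{-2U}-1)^2}_t\le C\epsilon .
\end{equation}
Since $h_<\ge0$, we also have $e^{-2h_<}\le1-2h_<+2h_<^2$. The Cauchy-Schwarz
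inequality and the last bound in Eq.~(\ref{E3}) give
$\av{e^{-2U}h_<}_t=\av{h_<}_t+O(\epsilon^{3/2})$ and
$\av{e^{-2U}h_<^2}_t\le C\epsilon^2$. Hence
\begin{align}
M(t)&\le e^{-2\av{h_>}_t}\big[1+2\Var_t(h_>)-2\av{h_<}_t+C\epsilon^{3/2}\big]\nonumber\\
&\le\exp\big[-2\av h_t+2\Var_t(h_>)+C\epsilon^{3/2}\big]
\le\frac{1+2B\epsilon(t)+C\Delta(t)}{Y^2\epsilon(t)^2},\label{M}
\end{align}
where the last step uses Eqs.~(\ref{E1}) and (\ref{E2}). In particular
$M(A)\le1+C/Y$. Jensen's inequality gives the opposite bound
$M(1)\ge(y/Y)^2(1-C/y)$. Substituting in Eq.~(\ref{energy}), and using $Y-y=L$, we
find
\begin{equation}\label{Ef}
\cE(f)\le\frac{L+B\ln(Y/y)+C}{AY^2}.
\end{equation}
This holds for every $y\ge1$.

For the sink term, Eq.~(\ref{E4}) and Bernoulli's inequality give
\begin{equation}\label{open}
e^{-2h(x)}\le e^{-2h(x^\perp)}\,[1+y^{-1}(2+|\R|)^C].
\end{equation}
Equations~(\ref{E1}) and (\ref{E3}) give $\av{e^{-2h}}_0\le(y/Y)^2(1+C/y)$. Since
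$A\av k=1/(y-1)\le C$,
\begin{equation}
\av{kf^2}\le\frac1{AY^2}\,\frac{y^2}{y-1}\Big(1+\frac Cy\Big)\le\frac{y+C}{AY^2}.
\end{equation}
Moreover $\av f\ge1-\av h\ge1-C/Y$. Using $Y^2/(Y+v)\ge Y-v$ for $v\ge0$, we
conclude that
\begin{equation}\label{LB}
\tau_{CF}\ge\frac{AY^2(1-C/Y)}{Y+B\ln(Y/y)+C}
\ge\tau_R+A\,[L-B\ln(Y/y)-C'] .
\end{equation}
Since $Y/y=1+L/(1+\tau_R/A)$, Eqs.~(\ref{UB}) and (\ref{LB}) prove
Eq.~(\ref{main}) for weak sinks.

\subsection{Strong sinks}

For a strong sink $\tau_R\le CA$, so the claim is
$\tau_{CF}=A[L-B\ln L+O(1)]$. The smaller sink $\min(k,1)$ is weak, with a larger
value of $K$, and has $\tau_R\le CA$. Lowering the sink can only increase
$\tau_{CF}$, so Eq.~(\ref{UB}) supplies the upper bound.

For the lower bound, take $y=1$ and the trial function $f\chi$, where
\begin{equation}
\chi=\int_0^1e^{-s(\cL+k)}1\,ds,\qquad g\equiv(\cL+k)\chi=1-e^{-(\cL+k)}1 .
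\end{equation}
Here $g(x)$ is the probability of reacting within unit time, and
$0\le1-\chi\le g\le1$. The identity
$|\nabla(f\chi)|^2=\chi^2|\nabla f|^2+\nabla(f^2\chi)\cdot\nabla\chi$ gives
\begin{equation}\label{ims}
Q(f\chi)=\av{\chi^2|\nabla f|^2}+\av{f^2\chi g}\le\cE(f)+\av{f^2g},\qquad
\av{f\chi}\ge\av f-\av g .
\end{equation}

Along a trajectory, the probability of reacting within unit time is at most
$C\exp[-\min_{s\le1}|\R(s)|/K]$, by Eq.~(\ref{strong}). For large $L$ we have
$\phi(1)\ge1/2$, so this minimum is at least $|\R(0)|/2-\Omega$, where
\begin{equation}
\Omega=\max_{s\le1}|\R(s)-\phi(s)\R(0)| .
\end{equation}
The pair $(x^\perp(0),\Omega)$ is independent of $\R(0)$. The centered Gaussian
process inside the maximum starts at zero, and its increments have variance at most
$K|s-s'|^{2/3}$. Dudley's entropy bound therefore gives $\av\Omega\le C$, and the
Borell-TIS inequality gives Gaussian tails for $\Omega$ with bounded
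constants.\cite{AT} Thus $\av{e^{2\Omega/K}}\le C$. Equation~(\ref{open}) and the
Cauchy-Schwarz inequality now yield
\begin{equation}
\av{f^2g}\le C{\cal P}_0\,\av{e^{-4h}}_0^{1/2}
\int d^3R\,(2+|\R|)^Ce^{-|\R|/2K}\le\frac C{AY^2}.
\end{equation}
In the same way $\av g\le C/A\le C/Y$. With Eqs.~(\ref{Ef}) and (\ref{ims}), the
argument of Eq.~(\ref{LB}) gives $\tau_{CF}\ge A[L-B\ln L-C]$. No constant depends
on the size of $k$ inside the unit ball, so the result passes to the monotone limit
of an absorbing sphere. This completes the derivation.

\section{Results and Discussion}

\subsection{Diffusion-controlled contact formation}

For an absorbing sphere of radius $a$, Eq.~(\ref{main}) becomes
\begin{equation}\label{dc}
\tau_{CF}=A\left[3\ln\frac\sigma a-B\ln\ln\frac\sigma a+O(1)\right],
\end{equation}
uniformly for $b\lesssim a\ll\sigma$. The amplitudes are listed in Table I. At fixed
$a/b$, the exponent is exactly $3\nu$ and is multiplied by a logarithm. The larger
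exponents fitted by Kundu and Dua are effective slopes over a finite range of $N$.

\begin{table}[h]
\begin{tabular}{lccc}
\hline\hline
Chain and solvent & ~~Amplitude $A$~~ & ~~Exact exponent $3\nu$~~ &
~~Fitted exponent\cite{KD}~~\\ \hline
I, good & $0.378\,\tau_1$ & $9/5$ & $2.06$\\
I, theta & $0.313\,\tau_1$ & $3/2$ & $1.77$\\
I, poor & $0.218\,\tau_1$ & $1$ & $1.31$\\
II, theta & $0.157\,\tau_0N^{3/2}$ & $3/2$ & --\\
\hline\hline
\end{tabular}
\caption{Amplitudes from Eq.~(\ref{amp}) and diffusion-controlled exponents. The
coefficient $B$ is the same in every row.}
\end{table}

The function $\rho(x)$ in Eq.~(\ref{B}) is the correlation, in the $t^{2/3}$ regime,
between the end-to-end vectors a time $s$ before and a time $xs$ after a contact.
It would vanish for a Markovian coordinate. The integrand is symmetric under
$x\to1/x$. It equals $0.067$, $0.061$, $0.045$, $0.030$ and $0.018$ at
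$\ln x=0,\dots,4$, and decays as $\frac38x^{-2/3}$. The quoted value of $B$ is the
trapezoidal sum in $\ln x$. The derivation does not use this numerical value.

Equation~(\ref{dc}) sharpens the conclusions of Levernier
{\it et al.}\cite{Levernier} in two ways. First, memory does not change the
coefficient of the leading logarithm, and it cannot be absorbed into a constant
inside that logarithm. It produces a separate term, which lowers $\tau_{CF}$ below
the WF time by $BA\ln L+O(A)$. The relative error of the closure is
$B\ln L/L+O(1/L)$, which tends to zero very slowly.

Second, the diagonal approximation does change the leading coefficient. With
$\nu=1/2$ and $\tau_1=\tau_0N^{3/2}/\sqrt{3\pi}$, chain I is the diagonal
approximation to chain II,\cite{DE} and $3A_{\rm I}$ is the prefactor in Eq.~(30) of
Levernier {\it et al.} Equation~(\ref{amp}) shows that
\begin{equation}
A_{\rm II}/A_{\rm I}=(4/3)^{3/2}\approx1.54 .
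\end{equation}

\subsection{Finite quenching rate}

Consider the energy-transfer sink with $k_0t_a$ bounded, where $t_a=(a^2/D)^{3/2}$.
Equations~(\ref{main}) and (\ref{tauD}) combine into a correction to the WF sum:
\begin{equation}\label{nonadd}
\tau_{CF}=\tau_R+\tau_D-BA\ln\left(1+\frac{\tau_D}{\tau_R+A}\right)+O(A).
\end{equation}
The correction is of order $A$ or smaller as long as $\tau_R\gtrsim\tau_D$. It grows
to $BA\ln L$ when $\tau_R\lesssim A$. The two times are thus not additive.

For long chains the ratio $\tau_R/A\simeq(2\pi D)^{3/2}/(\pi a^3k_0)$ does not depend
on $N$. At fixed $a/b$ it is proportional to $1/k_0\tau_0$. The crossover from
reaction control to diffusion control, which Kundu and Dua found numerically, occurs
when this ratio is comparable to $L$. The logarithm of the crossover length is
therefore of order $1/k_0\tau_0$ when $k_0\tau_0$ is small.

For $k_0t_a\gg1$ the WF time saturates, whereas the true time continues to fall. The
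reaction radius grows as $\ell\simeq(a/2)\ln(k_0t_a)$, and Eq.~(\ref{dc}) holds with
$\ell$ in place of $a$.

\subsection{Relation to experiments}

Experiments usually extract a long-time decay rate, which is the lowest eigenvalue
$k_{CF}$ of $\cL+k$. Its inverse is $\sup_f\av{f^2}/Q(f)$. The bound on $\lambda_p$
gives $\av f^2\le\av{f^2}\le\av f^2+KA\,\cE(f)$, and hence
\begin{equation}
\tau_{CF}\le k_{CF}^{-1}\le\tau_{CF}+KA .
\end{equation}
This is a known type of inequality for reversible processes.\cite{AB} It shows that
Eq.~(\ref{main}) also holds for $k_{CF}^{-1}$.

Reaction and diffusion times are often separated by assuming that the observed time
is linear in the viscosity.\cite{Lapidus2} Since $A$ and $\tau_D$ are proportional to
$\eta$ while $\tau_R$ is independent of it, Eq.~(\ref{nonadd}) shows that this is not
exact for long chains. As the viscosity is raised through the crossover,
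$(\tau_{CF}-\tau_R)/A$ falls from $L+O(1)$ to $L-B\ln L+O(1)$.

These statements are asymptotic. The $O(1)$ term has been bounded but not evaluated.
For peptides of $10$ to $20$ residues it is not expected to be negligible, and we make
no quantitative claim about them. In addition, solvent quality enters chain I only
through the Gaussian mean-field spectrum. True excluded volume, which depletes
contacts, and fluctuations of the hydrodynamic interaction lie outside the model.
Freely-draining chains do not satisfy Eq.~(\ref{cond}) and are not treated.

\section{Conclusions}

We have obtained the mean contact formation time of Gaussian Zimm chains without a
closure approximation, with an error of at most a constant times the Zimm time. One
formula covers the three solvent qualities and all quenching rates, up to perfect
absorption. The WF approximation gives the leading logarithm correctly. Memory
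contributes a negative double logarithm, whose coefficient $B$ is fixed by the
$t^{2/3}$ law of the end-to-end displacement alone. This term makes the reaction and
diffusion times non-additive. The bounded remainder, and the corresponding
coefficient without preaveraging, remain to be determined.

\appendix

\section{Short-time correlation of the two chains}

\subsection{Chain I}

Put $\theta=t/\tau_1$ and $v(p)=p^{-1-2\nu}(1-e^{-p^{3\nu}\theta})$. Then
$\psi=\sigma^2\sum_pv(p)/\sum_pp^{-1-2\nu}$, and the denominator is
$Z_\nu[1+O(N^{-2\nu})]$. For $\nu<1$ the function $v$ decreases, so
\begin{equation}
\frac12\int_1^{N}v\,dp\le\sum_pv(p)\le v(1)+\frac12\int_1^\infty v\,dp,\qquad
\int_0^\infty v\,dp=\frac{\Gamma(1/3)}{2\nu}\,\theta^{2/3}.
\end{equation}
Also $v(1)\le\min(\theta,\theta^{2/3})$, $\int_0^1v\,dp\le\theta/\nu$ and
$\int_N^\infty v\,dp\le N^{-2\nu}/2\nu$. It follows that $\psi\le CDt^{2/3}$ for all
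$t$, and that for $\tau_0\lesssim t\lesssim\tau_1$
\begin{equation}
2\psi(t)=Dt^{2/3}\Big[1+O\big((t/\tau_1)^{1/3}+(\tau_0/t)^{2/3}\big)\Big],\qquad
D=\frac{\sigma^2\,\Gamma(1/3)}{2\nu Z_\nu\tau_1^{2/3}} .
\end{equation}
Together with $\lambda_p\ge1/\tau_1$ and $t_\ell\ge c\tau_0$, this gives
Eq.~(\ref{cond}) and $A_{\rm I}$.

\subsection{Chain II}

We measure time in units of $\tau_0$. The $N$ bond vectors are independent in
equilibrium, with variance $b^2/3$. They relax with the symmetric matrix
\begin{equation}
{\sf T}_{nm}=-\gamma_{|n-m|}\ \ (n\ne m),\qquad {\sf T}_{nn}=2\sum_{j\ge1}\gamma_j,
\qquad \gamma_j=\frac{3k_BT}{b^2}\,(H_{j+1}+H_{j-1}-2H_j)\ge0 .
\end{equation}
Diagonalizing ${\sf T}$ gives the modes of Section II, and
$\psi(t)=(b^2/3)\sum_{n,m}(1-e^{-t{\sf T}})_{nm}$, where $1$ is the identity matrix.

The matrix $-{\sf T}$ generates a random walk $S_t$ that jumps by $\pm j$ at rate
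$\gamma_j$ and is killed on leaving $\{1,\dots,N\}$. Every site has killing rate at
least $2\sum_{j\ge N}\gamma_j\ge cN^{-3/2}$. By diagonal dominance,
$\lambda_p\ge cN^{-3/2}$. Let ${\cal R}_t=\max_{s\le t}S_s-\min_{s\le t}S_s$ be the
span of the unkilled walk started at the origin. A given path is killed for exactly
$\min(N,{\cal R}_t)$ starting sites. Therefore
\begin{equation}\label{span}
\psi(t)=\frac{b^2}3\av{\min(N,{\cal R}_t)} .
\end{equation}
Relations of this kind are used for the heat content of stable processes.\cite{AV}

The characteristic function of $S_t$ is $e^{-t\mu(\theta)}$, with
$\mu(\theta)=2\sum_j\gamma_j(1-\cos j\theta)$. We have
$\gamma_j=\frac94(6\pi^3)^{-1/2}j^{-5/2}+O(j^{-9/2})$ and
$\int_0^\infty(1-\cos x)x^{-5/2}dx=\frac23\sqrt{2\pi}$. Hence
$\mu(\theta)=\mu_0\theta^{3/2}+O(\theta^2)$ with $\mu_0=\sqrt3/\pi$, and $\mu$ is
comparable to $\theta^{3/2}$ on $(0,\pi]$. Consequently
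\begin{equation}
\av{|S_t|}=\frac1\pi\int_0^\pi\frac{1-e^{-t\mu(\theta)}}{1-\cos\theta}\,d\theta
=\frac2\pi\Gamma(1/3)(\mu_0t)^{2/3}+O(t^{1/3}),
\end{equation}
and $\av{|S_t|}\le Ct^{2/3}$ for all $t$. The Kac-Spitzer identity\cite{Spitzer}
states that $\av{\max_{s\le t}S_s}=\int_0^t\av{\max(S_s,0)}\,ds/s$. By symmetry it
gives
\begin{equation}
\av{{\cal R}_t}=\int_0^t\av{|S_s|}\frac{ds}s
=\frac3\pi\Gamma(1/3)(\mu_0t)^{2/3}+O(t^{1/3}),\qquad \av{{\cal R}_t}\le Ct^{2/3}.
\end{equation}
By Doob's maximal inequality, the truncation at $N$ in Eq.~(\ref{span}) removes at
most
\begin{equation}
N^{-1/4}\av{{\cal R}_t^{5/4}}\le CN^{-1/4}\av{|S_t|^{5/4}}
\le CN^{-1/4}\int_0^\infty\frac{1-e^{-t\mu(\theta)}}{\theta^{9/4}}\,d\theta
\le Ct^{2/3}\Big(\frac t{N^{3/2}}\Big)^{1/6}.
\end{equation}
Thus Eq.~(\ref{cond}) holds with $\delta=1/6$ and
$D=(2b^2/\pi)\Gamma(1/3)(\mu_0/\tau_0)^{2/3}$, which gives $A_{\rm II}$.

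\section{Averages over loop conformations}

\subsection{Preliminary estimates}

The function $\psi$ is increasing, concave and subadditive. For $1\le s\le2A$,
Eq.~(\ref{cond}) gives
\begin{equation}\label{psi}
2\psi(s),\ \Sigma(s)=s^{2/3}[1+O(\omega(s)^2)],\qquad
cs^{2/3}\le\psi(s)\le\Sigma(s)\le Cs^{2/3}.
\end{equation}
The lower bound is immediate on $[s_*,A/s_*]$ for a large constant $s_*$. It extends
to smaller $s$ by concavity and to larger $s$ by monotonicity. It follows that, for
$1\le s\le A$, $\xi_s$ is a uniformly bounded and uniformly Lipschitz function of
$\G_s$. This proves Eq.~(\ref{E4}), since replacing $x$ by $x^\perp$ changes $\G_s$ by
at most $C|\R|s^{-1/3}$, and $\xi_s$ by at most $C\min(1,|\R|s^{-1/3})$.

For $s,t\in[1,A]$ and $u=\ln(s/t)$,
\begin{equation}\label{slow}
\epsilon(s)\le(1+|u|)\,\epsilon(t),\qquad
|\epsilon(s)-\epsilon(t)|\le|u|(1+|u|)\,\epsilon(t)^2,\qquad
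\omega(s)\le e^{|u|/6}\omega(t).
\end{equation}
Hence any kernel with $|I(u)|\le Ce^{-|u|/3}$ satisfies, for $1\le t_1\le t\le A$,
\begin{equation}\label{conv}
\int_{t_1}^A\epsilon(s)\,I\Big(\ln\frac st\Big)\frac{ds}s
=\epsilon(t)\int_{-\infty}^\infty I\,du
+O\Big(\epsilon(t)^2+\epsilon(t)\big[(t_1/t)^{1/3}+(t/A)^{1/3}\big]\Big).
\end{equation}
For fixed $t$ we write $\kappa_s=e^{-|\ln(s/t)|/3}$. Then
$\int_1^A\epsilon(s)\kappa_s\,ds/s\le C\epsilon(t)$.

Let $\G$ and $\G'$ be centered, isotropic, jointly Gaussian vectors with variances
$\alpha,\alpha'$ and covariance $\beta$. Gaussian integration gives
\begin{equation}\label{gauss}
\av{e^{-|\G|^2/2}}=(1+\alpha)^{-3/2},\qquad
\Cov\big(e^{-|\G|^2/2},e^{-|\G'|^2/2}\big)=\frac{F(r)}{[(1+\alpha)(1+\alpha')]^{3/2}},
\end{equation}
where $F(r)=(1-r^2)^{-3/2}-1$ and $r=\beta/\sqrt{(1+\alpha)(1+\alpha')}$. When the
variances are bounded, $|r|\le1-c$. In that range
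$|F(r)-F(r_1)|\le C(|r|+|r_1|)|r-r_1|$.

In the ensemble $\av{\cdot}_t$, $t\ge0$, the vectors $\G_s$ are centered, with
covariance
\begin{equation}\label{beta}
\beta_t(s,s')=\frac{\sigma^2[\phi(s+s')-\phi(s+t)\phi(s'+t)]}{\sqrt{\psi(2s)\psi(2s')}} .
\end{equation}
At $t=0$ the numerator is
\begin{equation}
J(s,s')=\psi(s)+\psi(s')-\psi(s+s')-\psi(s)\psi(s')/\sigma^2 .
\end{equation}
The first three terms together lie between $0$ and $\psi(\min(s,s'))$, and so does
$\psi(s)\psi(s')/\sigma^2$. Thus $|J|\le\psi(\min(s,s'))$ and
$|\beta_0(s,s')|\le Ce^{-|\ln(s'/s)|/3}$.

\subsection{Means}

Equations~(\ref{gauss}) and (\ref{beta}) give
\begin{equation}\label{mean}
\av{\xi_s}_t=\frac s{\Sigma(s+t)^{3/2}}=\frac s{s+t}\,[1+O(\omega(s+t))].
\end{equation}
By Eq.~(\ref{slow}), the error term contributes $O(\epsilon(t)\omega(t)+1/Y)$ to
$\av h_t$. In the main term, write $s/(s+t)$ as the step function of $s>t$ plus a
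remainder. The step gives $\int_t^A\epsilon\,ds/s=\ln[Y\epsilon(t)]$. The remainder is
odd in $\ln(s/t)$ and decays exponentially, so by Eq.~(\ref{conv}) it contributes
$O(\Delta(t))$. This is the first part of Eq.~(\ref{E1}). The second part follows
from Eq.~(\ref{mean}) at $t=0$. The third follows from
$\av h=A^{-1}\int_1^A\epsilon\,ds$ and Eq.~(\ref{slow}).

\subsection{Covariances in the loop ensemble}

Here $r=J(s,s')/\sqrt{\Sigma(s)\Sigma(s')}$. Put $u=\ln(s'/s)$ and
$\bar\omega=\omega(s)+\omega(s')$. Equation~(\ref{psi}) gives
$|r-\rho(e^u)|\le C\bar\omega^2e^{|u|/3}$, while both $|r|$ and $\rho(e^u)$ are at most
$Ce^{-|u|/3}$. The geometric mean of these two bounds is
$|r-\rho(e^u)|\le C\bar\omega$. Since $0\le\rho\le1/2$, it follows that
\begin{equation}
\Cov_0(\xi_s,\xi_{s'})=\av{\xi_s}_0\av{\xi_{s'}}_0F(r)
=F(\rho(e^u))+O(\bar\omega\,e^{-|u|/3}).
\end{equation}
The integral of $F(\rho(e^u))$ over $u$ is $B$. Equations~(\ref{slow}) and
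(\ref{conv}) therefore give
\begin{equation}
\int_{t_1}^A\epsilon(s')\Cov_0(\xi_s,\xi_{s'})\frac{ds'}{s'}
=B\epsilon(s)+O\Big(\epsilon(s)\big[\epsilon(s)+\omega(s)+(t_1/s)^{1/3}\big]\Big).
\end{equation}
Taking $t_1=1$ and $s=t$ proves Eq.~(\ref{E2}) for $\Cov_0(h,\xi_t)/\av{\xi_t}_0$.
Taking $t_1=t$ and integrating against $\epsilon(s)\,ds/s$ gives
\begin{equation}\label{var0}
\Var_0(h_>)=B\,[\epsilon(t)-1/Y]+O(\epsilon(t)^2)=B\epsilon(t)+O(\Delta(t)).
\end{equation}

The other two moments in Eq.~(\ref{E2}) are obtained by comparison with this one.
Let $s,s'\ge t$. Suppose that in another centered Gaussian ensemble the parameters
$\alpha$, $\alpha'$ and $\beta$ differ from their loop values by $O(\kappa_s^2)$,
$O(\kappa_{s'}^2)$ and $O(\kappa_s\kappa_{s'})$. Since
$e^{-|u|/3}(\kappa_s^2+\kappa_{s'}^2)\le2\kappa_s\kappa_{s'}$, Eq.~(\ref{gauss}) shows
that
\begin{equation}\label{compare}
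\Cov(\xi_s,\xi_{s'})=\Cov_0(\xi_s,\xi_{s'})+O(\kappa_s\kappa_{s'}).
\end{equation}
After integration against $\epsilon(s)\epsilon(s')\,ds\,ds'/ss'$, the error is
$O(\epsilon(t)^2)$.

\subsection{The ensemble $\av{\cdot}_t$}

By subadditivity, the numerator of Eq.~(\ref{beta}) differs from $J$ by at most
$2\psi(t)$. For $s,s'\ge t$ this means $\beta_t=\beta_0+O(\kappa_s\kappa_{s'})$.
Equations~(\ref{var0}) and (\ref{compare}) then prove Eq.~(\ref{E2}) for
$\Var_t(h_>)$. We also obtain $|\beta_t|\le Ce^{-|u|/3}$ in this range.

Now express the $\G_s$ linearly through independent standard Gaussian variables. The
squared gradient of $h_>$ with respect to these variables is at most
\begin{equation}
C\int_t^A\!\!\int_t^A\epsilon(s)\epsilon(s')\,|\beta_t(s,s')|\frac{ds\,ds'}{ss'}
\le C\int_t^A\epsilon(s)^2\frac{ds}s\le C\epsilon(t).
\end{equation}
A function $U$ of standard Gaussian variables with mean zero and Lipschitz constant
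$\Lambda$ obeys $\av{e^{\theta U}}\le e^{\theta^2\Lambda^2/2}$.\cite{BLM} This is the
first bound in Eq.~(\ref{E3}). The second follows in the same way from $\beta_0$. For
the third, boundedness of $\xi_s$ and Eq.~(\ref{mean}) give
$\av{\xi_s^4}_t\le Cs/t$ for $s<t$. Minkowski's inequality and Eq.~(\ref{slow})
complete the proof.

\subsection{The ensemble $\av{\cdot}_{0t}$}

Let ${\bf W}_s=\G_s(x^\perp(0))$ and $\tilde{\bf W}_s=\G_s(x^\perp(t))$. On the event
$\R(0)=\R(t)=0$ they coincide with $\G_s$ and $\tilde\G_s$. Before conditioning,
\begin{equation}\label{cross}
\sqrt{\psi(2s)\psi(2s')}\;\Cov({\bf W}_s,\tilde{\bf W}_{s'})
=\sum_p\sigma_p^2e^{-\lambda_pt}a_p(s)a_p(s'),\qquad a_p(s)=e^{-\lambda_ps}-\phi(s).
\end{equation}
We use $|a_p|\le1$ and $|a_p(s)|\le1-e^{-\lambda_ps}+\psi(s)/\sigma^2$. By symmetry
there are three cases.
\begin{itemize}
\item If $s,s'\ge t$, the sum differs from its value $J(s,s')$ at $t=0$ by at most
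$\psi(t)$.
\item If $s<t\le s'$, its modulus is at most $\sum_p\sigma_p^2|a_p(s)|\le2\psi(s)$.
\item If $s,s'<t$, we apply the Cauchy-Schwarz inequality. From
$v^2e^{-v}\le2(1-e^{-v})$ we have
\[
\sum_p\sigma_p^2e^{-\lambda_pt}a_p(s)^2\le4\frac{s^2}{t^2}\psi(t)
+2\frac{\psi(s)^2}{\sigma^2}\le Cs^{2/3}\kappa_s^2 .
\]
\end{itemize}
In all three cases,
\begin{equation}\label{cross2}
\Cov({\bf W}_s,\tilde{\bf W}_{s'})=\beta_0(s,s')\,{\bf 1}_{\{s,s'\ge t\}}
+O(\kappa_s\kappa_{s'}).
\end{equation}

Conditioning subtracts the regression on $\R(0)$ and $\R(t)$. The vector ${\bf W}_s$
is independent of $\R(0)$, and its regression is
\begin{equation}\label{reg}
\frac{J(s,t)}{\psi(2s)^{1/2}\,\Sigma(t)}\,[\R(t)-\phi(t)\R(0)] .
\end{equation}
Its standard deviation is $|J(s,t)|/\sqrt{\psi(2s)\Sigma(t)}\le C\kappa_s$. By time
reversal the same is true for $\tilde{\bf W}_s$. Hence Eq.~(\ref{cross2}) still holds
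after conditioning, and the conditional variances are $\beta_0(s,s)+O(\kappa_s^2)$.
For $s,s'\ge t$ we use Eq.~(\ref{compare}). For all other pairs, Eq.~(\ref{gauss})
gives $|\Cov_{0t}(\xi_s,\tilde\xi_{s'})|\le C\kappa_s\kappa_{s'}$. Therefore
$\Cov_{0t}(h,\tilde h)=\Var_0(h_>)+O(\epsilon(t)^2)$, which completes
Eq.~(\ref{E2}).

Finally, conditioning on $\R(0)={\bf r}$ and $\R(t)={\bf r}'$ instead leaves all
covariances unchanged. By Eq.~(\ref{reg}), it shifts ${\bf W}_s$ and
$\tilde{\bf W}_s$ by deterministic vectors of length at most
$C\kappa_st^{-1/3}(|{\bf r}|+|{\bf r}'|)$. Thus $z$ and $\tilde z$ change by at most
$Ct^{-1/3}(|{\bf r}|+|{\bf r}'|)$. Since
$\av{z^2}_{0t}=\av{z^2\xi_t}_0/\av{\xi_t}_0\le C$, Eq.~(\ref{E5}) follows.

\end{document}
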